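\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{art}[prop]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Local heights, one torus orbit at a time]{Non-archimedean local heights,\\ one torus orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
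We give a short proof of the theorem of Burgos Gil, Gubler and K\"unnemann that a non-archimedean local height of a projective variety equals a star-product of Green functions on a tropical toric variety. Both numbers are sums of top-degree integrals, and we compare each summand inside a single torus orbit. No calculus of $\delta$-forms at the toric boundary is needed.

The proof also shows that a Cartier divisor on a projective variety can be made toric without enlarging its support.

\bigskip
MSC: Primary 14G40; Secondary 14M25, 14T25, 32P05.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The height of a projective variety over a number field is a sum of local heights. At an archimedean place, the local height is the integral of a $*$-product of Green functions. At a finite place it is traditionally an intersection number on a model, but it can also be written as the integral of a $*$-product on a Berkovich space. Burgos Gil, Gubler and K\"unnemann \cite{BGK} proved that this integral can always be evaluated on a tropical toric variety. We give a short proof of their theorem in its full generality.

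\subsection{$\delta$-forms on Berkovich spaces}
Chambert-Loir and Ducros \cite{CLD} defined smooth $(p,q)$-forms on Berkovich spaces by pulling back Lagerberg's forms \cite{Lag} through morphisms to tori. Gubler and K\"unnemann \cite{GK} added tropical cycles to obtain $\delta$-forms, and expressed local heights in these terms. In Mihatsch's version of the theory \cite{Mih1,Mih2}, every piecewise smooth function is a $\delta$-form. From this theory we need three basic facts, stated in \ref{facts}.

\subsection{Tropical toric varieties}
A projective variety of positive dimension does not embed into a torus, so a global tropicalization takes values in a partial compactification $N_\Sigma$ of $\R^n$ \cite{Pay}. Jell \cite{Jell} used these spaces to tropicalize smooth forms globally. The proof in \cite{BGK} carries this over to $\delta$-forms. It constructs a differential algebra of $\delta$-forms on $N_\Sigma$, based on a study of polyhedra and polyhedral currents at the boundary (Sections 2--4 there). It then defines their pull-back to Berkovich spaces (\S7.2), tropicalizes all $\delta$-forms globally (\S7.3), and shows that the push-forward of formal $\delta$-currents respects $*$-products (\S\S7.5--7.6).

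\subsection{Guideline to this paper}
These four steps can be left out if one evaluates the two $*$-products \emph{before} comparing them. What remains is a sum of integrals of top-degree forms over subvarieties. Such an integral ignores proper Zariski closed subsets. It therefore takes place in the torus orbit containing the generic point of the subvariety, and there ordinary tropicalization applies. The only objects that we follow from one orbit to another are functions and one explicit smooth test form.

Sections \ref{sec:toric} and \ref{sec:forms} give the definitions and write out the two sums. In Section \ref{sec:trop}, an integration by parts in one variable matches their domains of integration, and we construct the toric embedding. Section \ref{sec:heights} matches the integrands. We refer to \cite{BGK} only for definitions and comparison. Its other results, such as the theory of $\delta$-forms on $N_\Sigma$, are neither used nor reproved.

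Several ingredients have precedents. Combining embeddings by taking products and gluing with bump functions, as in Proposition \ref{functions}, goes back to \cite{Pay,Jell} and \cite[\S7.3]{BGK}. Building an ambient toric variety from sections of line bundles is a standard device, see for instance \cite{Hau}. Proposition \ref{cycles} is used without proof in \cite[7.5.8, Lemma 7.6.3]{BGK}, and we do not claim its statement as new. Related results are in \cite{Mey}, \cite[\S4.4]{Gro} and \cite[Proposition 4.6.6]{CLD}, and our computation is a smooth counterpart of the one in \cite[Theorem 5.5.3]{BGK}. Lin \cite{Lin} also works in a single orbit, to describe Monge--Amp\`ere measures of toric metrics on subvarieties.

\subsection{Local heights of projective varieties}
Let $X$ be a projective variety of dimension $d$ over a non-archimedean field $K$. A \emph{N\'eron divisor} $\widehat D=(D,g)$ is a Cartier divisor $D$ with a Green function $g$ of piecewise smooth type. Let $\psi\colon X\to X_\Sigma$ be a morphism to a toric variety, $E$ a toric Cartier divisor whose support $|E|$ does not contain $\psi(X)$, and $\gamma$ a tropical Green function of piecewise smooth type for $E$. We say that $\psi$ \emph{tropicalizes} $\widehat D$ by $(E,\gamma)$ if $\psi^*E=D$ and if $g=\gamma\circ\psi_\trop$ outside $\psi^{-1}|E|$. In \cite{BGK}, the pair $(E,\gamma)$ is written $(D_\trop,g_\trop)$.

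\begin{theointro}\label{thmA}
Let $\widehat{D_0},\dots,\widehat{D_d}$ be N\'eron divisors on $X$. There is a closed embedding $\psi\colon X\to X_\Sigma$ into a projective toric variety which tropicalizes each $\widehat{D_i}$ by a pair $(E_i,\gamma_i)$, such that $\psi^{-1}|E_i|=|D_i|$ and such that $E_i$ is effective if $D_i$ is.
\end{theointro}

\begin{theointro}\label{thmB}
Assume moreover that $D_0,\dots,D_d$ intersect properly. For any choice of data as in Theorem \ref{thmA}, the divisors $E_0,\dots,E_d$ intersect the tropical cycle $C=\Trop(\psi(X))$ properly, and
\[
\lambda_{\widehat{D_0},\dots,\widehat{D_d}}(X)=\bigl((E_0,\gamma_0)*\dots*(E_d,\gamma_d)*(C,0)\bigr)(1).
\]
\end{theointro}

Together, these give \cite[Theorem 8.2.3]{BGK}. The equality of supports in Theorem \ref{thmA} is an addition. It makes the tropical intersections proper even when the $D_i$ are not effective.

\subsection{Notation and conventions}
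The field $K$ is complete for a possibly trivial non-archimedean absolute value, and $v=-\log|\cdot|$ takes values in $\R_\infty=\R\cup\{\infty\}$. Varieties are integral, separated and of finite type over $K$. The support $|D|$ of a Cartier divisor is the set where a local equation is not a unit. Divisors $D_0,\dots,D_d$ on $X$ \emph{intersect properly} if $\dim\bigcap_{i\in I}|D_i|\le d-\#I$ for all $I\subset\{0,\dots,d\}$, where $\dim\emptyset=-1$.

Let $N$ and $M$ be dual lattices and let $\Sigma$ be a fan in $N_\R$. A cone $\sigma\in\Sigma$ gives an affine chart $U_\sigma$ of the normal toric variety $X_\Sigma$, and an orbit $O(\sigma)$, which is a split torus with character lattice $M\cap\sigma^\perp$. The tropical toric variety $N_\Sigma$ is the disjoint union of the strata $N(\sigma)=N_\R/\langle\sigma\rangle_\R$. It is covered by the open sets
\[
N_\sigma=\coprod_{\tau\prec\sigma}N(\tau)=\Hom(M\cap\sigma^\vee,\R_\infty),
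\]
which carry the topology of pointwise convergence. The rule $\langle m,\trop(x)\rangle=v(\chi^m(x))$ defines a proper continuous map $\trop\colon X_\Sigma^\an\to N_\Sigma$ with $\trop^{-1}N(\sigma)=O(\sigma)^\an$. We put $\psi_\trop=\trop\circ\psi^\an$. The projection $\pi_\sigma\colon N_\sigma\to N(\sigma)$ is the tropicalization of the toric projection $U_\sigma\to O(\sigma)$.

By \cite[Lemma 3.9]{OR}, the closure in $N_\Sigma$ of a polyhedron $P\subset N_\R$ with recession cone $\rec(P)$ satisfies
\begin{equation}\label{closure}
\overline P\cap N(\sigma)=
\begin{cases}\pi_\sigma(P)&\text{if }\rec(P)\cap\relint(\sigma)\ne\emptyset,\\
\emptyset&\text{otherwise.}\end{cases}
\end{equation}
The closure of $N(\tau)$ is the tropical toric variety of $\overline{O(\tau)}$, so the analogous statement holds for polyhedra in $N(\tau)$.

\section{Green functions and cycles on tropical toric varieties}\label{sec:toric}

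In this section $E$ is a toric Cartier divisor on $X_\Sigma$, given on $U_\sigma$ by $\chi^{m_\sigma}$ with $m_\sigma\in M$. If $O(\sigma)\not\subset|E|$, then $\chi^{m_\sigma}$ is a unit on $U_\sigma$, and we take $m_\sigma=0$. We write $E$ also for the tropical Cartier divisor defined by the linear forms $m_\sigma$. Its \emph{unbounded locus} $S(E)$ is the union of the strata $N(\sigma)$ with $O(\sigma)\subset|E|$.

\subsection{Tropical Green functions}
A function on an open subset of a real vector space is \emph{piecewise smooth} if, locally, it is smooth on each closed cell of some polyhedral decomposition.

\begin{definition}\label{def:ps}
A real function $h$ on an open subset of $N_\Sigma$ is \emph{piecewise smooth} if near every point $p$ of its domain, say $p\in N(\sigma)$, we have $h=\phi\circ\pi_\sigma$ with $\phi$ piecewise smooth near $p$ in $N(\sigma)$.

A \emph{tropical Green function of piecewise smooth type} for $E$ is a function $\gamma\colon N_\R\to\R$ such that each $\gamma-m_\sigma$ extends to a piecewise smooth function on $N_\sigma$. We put
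\[
\gamma^\sigma\coloneqq(\gamma-m_\sigma)|_{N(\sigma)}.
\]
Thus $\gamma$ extends continuously to $N_\Sigma\setminus S(E)$, where it is given by the functions $\gamma^\sigma$.
\end{definition}

A function $h$ as above is piecewise smooth in the sense of \cite[Definition 3.2.1]{BGK}: cut a polyhedral neighbourhood of $p$ along the preimages of the cells of $\phi$. From now on, all Green functions are of piecewise smooth type. The standard example is the following.

\begin{lem}\label{canonical}
If $\Sigma$ is complete, the function $\gamma_E$ which equals $m_\sigma$ on each cone $\sigma$ is a Green function for $E$.
\end{lem}

\begin{proof}
Let $p\in N(\tau)$ with $\tau\prec\sigma$. By \eqref{closure}, some neighbourhood of $p$ meets only cones $\nu\succ\tau$. On such a cone, $\gamma_E-m_\sigma$ is the linear form $m_\nu-m_\sigma\in\tau^\perp$. These forms define a piecewise linear function $\phi$ on the complete fan $\{\pi_\tau(\nu)\mid\nu\succ\tau\}$, and $\phi\circ\pi_\tau$ is the required extension near $p$.
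\end{proof}

\subsection{Tropical cycles and the intersection product}\label{sub:cycles}
A \emph{tropical $k$-cycle} $C$ on $N_\Sigma$ consists of a tropical $k$-cycle $C(\sigma)$ in each stratum $N(\sigma)$. Its support $|C|$ is the closure of the union of their supports. Divisors $E_i$ \emph{intersect $C$ properly} if $\dim\bigl(|C|\cap\bigcap_{i\in I}S(E_i)\bigr)\le k-\#I$ for all $I$.

If $W\subset X_\Sigma$ is a closed subvariety with generic point in $O(\sigma)$, we put $W^\circ=W\cap O(\sigma)$. The set $\trop((W^\circ)^\an)\subset N(\sigma)$, with its tropical multiplicities, is a tropical cycle $\Trop(W)$ of dimension $\dim W$, see \cite[\S\S3, 13]{Gub}. We extend $\Trop$ linearly to algebraic cycles.

We recall Meyer's product $E\cdot C$ \cite{Mey}, with the signs of \cite[\S5.2]{BGK}. Suppose first that $C$ lies in $N_\R$ and has $k$-cells $\Delta$ with weights $w_\Delta$. Write $\Lambda_P$ for the lattice of integral vectors parallel to a polyhedron $P$. For $\sigma\ne\{0\}$, let $\mathscr F_\sigma$ be the set of $k$-cells $\Delta$ with $\dim(\overline\Delta\cap N(\sigma))=k-1$. By \eqref{closure}, for such a cell the kernel of $\pi_\sigma$ on $\Lambda_\Delta$ is generated by a vector
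\[
e_\Delta\in\rec(\Delta)\cap\relint(\sigma).
\]
The product $E\cdot C$ has no component in $N_\R$, and its other components are
\begin{equation}\label{meyer}
(E\cdot C)(\sigma)=\sum_{\Delta\in\mathscr F_\sigma}w_\Delta\,i_\Delta\,\langle m_\sigma,e_\Delta\rangle\,[\pi_\sigma(\Delta)],
\qquad i_\Delta\coloneqq[\Lambda_{\pi_\sigma(\Delta)}:\pi_\sigma(\Lambda_\Delta)].
\end{equation}
For a cycle in a stratum $N(\tau)\not\subset S(E)$, one applies this definition in $\overline{N(\tau)}$. The product is then extended linearly.

\section{Delta forms and star-products}\label{sec:forms}

This section collects what we use about $\delta$-forms and makes both sides of Theorem \ref{thmB} explicit.

\subsection{Mihatsch's $\delta$-forms}
A function on the analytification of a variety is \emph{piecewise smooth} if it is locally $\phi(v(f_1),\dots,v(f_r))$, with analytic units $f_j$ and a piecewise smooth function $\phi$ on $\R^r$. If $h$ is piecewise smooth on $N_\Sigma$, then $h\circ\psi_\trop$ is piecewise smooth, as one sees using the projections $U_\sigma\to O(\sigma)$.

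\begin{art}\label{facts}
The $\delta$-forms on a real vector space \cite{Mih1} or on the analytification of a variety \cite{Mih2} make up a sheaf of bigraded algebras with differentials $d',d''$. It contains the smooth forms and the piecewise smooth functions. There are pull-backs along morphisms of varieties and along the tropicalization map of a split torus. They are functorial, respect $\wedge$, $d'$ and $d''$, and are given by composition on functions.

A tropical $k$-cycle $C$ in $N_\R$ defines a $\delta$-form $\delta_C$. For a $\delta$-form $\alpha$ of bidegree $(k,k)$ we put $\int_C\alpha=\int_{N_\R}\alpha\wedge\delta_C$, provided that $\alpha\wedge\delta_C$ has compact support. For smooth $\alpha$ this is $\sum_\Delta w_\Delta\int_\Delta\alpha$, where, in coordinates $y_j$ given by a basis of $\Lambda_\Delta$, the integral of $\phi\,\bigwedge_j(d'y_j\wedge d''y_j)$ is $\int\phi\,dy$.

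We use the following facts for a variety $W$ of dimension $k$.
\begin{enumerate}
\item[(a)] The support of a $\delta$-form of bidegree $(k,k)$ on $W^\an$ is disjoint from $V^\an$ for every Zariski closed $V\subsetneq W$ \cite[Corollary 4.9]{Mih2}.
\item[(b)] If $W$ is closed in a split torus and $\alpha$ is a compactly supported $\delta$-form of bidegree $(k,k)$ on $N_\R$, then $\int_{W^\an}\trop^*\alpha=\int_{\Trop(W)}\alpha$ \cite[\S4.3]{Mih2}.
\item[(c)] (Poincar\'e--Lelong) For a rational function $f\ne0$ on $W$ and a compactly supported \emph{smooth} form $\eta$ of bidegree $(k-1,k-1)$ on $W^\an$, we have $\int_{\Div(f)^\an}\eta=-\int_{W^\an}v(f)\,d'd''\eta$. See \cite[Th\'eor\`eme 4.6.5]{CLD} or \cite[Theorem 5.5]{Mih2}.
\end{enumerate}
\end{art}

\begin{lem}\label{orbit}
Let $W\subset X_\Sigma$ be a closed subvariety of dimension $k$ with generic point in $O(\sigma)$. Let $\beta$ be a compactly supported $\delta$-form on $W^\an$ whose restriction to $(W^\circ)^\an$ is $\trop^*\alpha$, for a $\delta$-form $\alpha$ of bidegree $(k,k)$ on $N(\sigma)$. Then $\alpha\wedge\delta_{\Trop(W)}$ has compact support, and for every piecewise smooth function $\phi$ on $N(\sigma)$ we have
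\[
\int_{W^\an}(\phi\circ\trop)\,\beta=\int_{\Trop(W)}\phi\,\alpha .
\]
\end{lem}

\begin{proof}
By (a), $\supp(\beta)$ is a compact subset of $(W^\circ)^\an$. So for compactly supported $\phi$ the formula is (b). In particular, the current $\alpha\wedge\delta_{\Trop(W)}$ vanishes outside the compact set $\trop(\supp\beta)$. Multiplying an arbitrary $\phi$ by a bump function equal to $1$ near this set therefore changes neither side.
\end{proof}

\subsection{The two star-products}
A \emph{Green function} for a Cartier divisor $D$ on $X$ is a function $g$ on $(X\setminus|D|)^\an$ such that $g-v(f)$ extends to a piecewise smooth function for every local equation $f$ of $D$. The $\delta$-form $c_1(D,g)$ is locally $d'd''(g-v(f))$. For a cycle $Z$ with no component in $|D|$ and a linear functional $T$ on $\delta$-forms, one sets
\begin{equation}\label{star}
(D,g)*(Z,T)=\bigl(D\cdot Z,\ g\wedge\delta_Z+c_1(D,g)\wedge T\bigr).
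\end{equation}
The second entry is the functional $\beta\mapsto\int_{Z^\an}g\beta+T(c_1(D,g)\wedge\beta)$.

The \emph{local height} is the value at $1$ of the second entry of $\widehat{D_0}*\dots*\widehat{D_d}*(X,0)$. Put $Z_d=X$ and $Z_{k-1}=D_k\cdot Z_k$. Since the $D_i$ intersect properly, $Z_k$ is a $k$-cycle with no component in $|D_k|$. Iterating \eqref{star} gives
\begin{equation}\label{ansum}
\lambda_{\widehat{D_0},\dots,\widehat{D_d}}(X)=\sum_{k=0}^d\int_{Z_k^\an}g_k\bigwedge_{i<k}c_1(D_i,g_i).
\end{equation}

The tropical $*$-product is defined by the same rule \eqref{star}, with the product \eqref{meyer} in the first entry. The second entry is computed on the strata. A form $\alpha$ on $N_\Sigma$ has a component $\alpha^\sigma$ on each $N(\sigma)$, products are taken componentwise, and
\[
c_1(E,\gamma)^\sigma=d'd''\gamma^\sigma,\qquad
(\gamma\wedge\delta_C)(\alpha)=\sum_\sigma\int_{C(\sigma)}\gamma^\sigma\alpha^\sigma.
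\]
This is how these operations are defined in \cite[4.3.2, 5.5.1, 5.6.1, 6.1.6]{BGK}. With $C_d=C$ and $C_{k-1}=E_k\cdot C_k$, the right-hand side of Theorem \ref{thmB} is therefore
\begin{equation}\label{tropsum}
\sum_{k=0}^d\ \sum_{\sigma\in\Sigma}\ \int_{C_k(\sigma)}\gamma_k^\sigma\bigwedge_{i<k}d'd''\gamma_i^\sigma .
\end{equation}
Only $\delta$-forms on vector spaces occur here. Our proof will also show that the cycles $C_k$ and the integrals in \eqref{tropsum} are defined.

\section{Extended tropicalizations}\label{sec:trop}

We first compare the algebraic and the tropical intersection product. Then we tropicalize functions and divisors separately, which yields Theorem \ref{thmA}.

\subsection{Intersection with a toric Cartier divisor}

\begin{prop}\label{cycles}
Let $E$ be a toric Cartier divisor on $X_\Sigma$, and let $W\not\subset|E|$ be a closed subvariety of dimension $k\ge1$. Then $\Trop(E\cdot W)=E\cdot\Trop(W)$.
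\end{prop}

\begin{proof}
After passing to an orbit closure, we may assume that $W$ meets the dense torus. Put $C=\Trop(W)$ and $C'=\Trop(E\cdot W)$. Neither $C'$ nor $E\cdot C$ has a component in $N_\R$. Fix $\sigma\neq\{0\}$, replace $X_\Sigma$ by $U_\sigma$, and write $\pi=\pi_\sigma$ and $m=m_\sigma$. A weighted complex is determined by its current of integration. So it suffices to prove
\begin{equation}\label{goal}
\int_{C'(\sigma)}\alpha=\sum_{\Delta\in\mathscr F_\sigma}w_\Delta\,i_\Delta\,\langle m,e_\Delta\rangle\int_{\pi(\Delta)}\alpha
\end{equation}
for every smooth $(k-1,k-1)$-form $\alpha$ on $N(\sigma)$ with compact support $Q$.

\emph{The test form.} Choose finitely many generators of the monoid $M\cap\sigma^\vee$, and let $\ell_1,\dots,\ell_r$ be those not in $\sigma^\perp$. They are positive on $\relint(\sigma)$, and $N(\sigma)$ is the subset of $N_\sigma$ where all of them are infinite. Hence the compact sets
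\[
Q_R=\{p\in N_\sigma\mid \pi(p)\in Q,\ \ell_j(p)\ge R\text{ for all }j\}
\]
decrease to $Q$ as $R\to\infty$. By compactness and \eqref{closure}, we can fix $R$ with the following property.
\begin{itemize}
\item[$(\dagger)$] If a cell $P$ of $C$, or of some $C'(\tau)$ with $\tau\ne\sigma$, meets $Q_R$, then $\overline P$ meets $N(\sigma)$, and hence $\dim\pi(P)<\dim P$.
\end{itemize}
Let $\theta$ be a smooth function equal to $0$ on $(-\infty,R]$ and to $1$ on $[R+1,\infty]$. Put
\[
\kappa=\prod_j\theta(\ell_j),\qquad \eta=\kappa\,\pi^*\alpha .
\]
Then $\eta$ is a smooth form on each stratum, and it is supported in $Q_R$. The functions $\theta(v(\chi^{\ell_j}))$ are smooth on $W^\an$, since they equal $1$ near the zeros of $\chi^{\ell_j}$. Multiply them by the pull-back of $\alpha$ through $W\to O(\sigma)$. The result is a smooth form on $W^\an$ which is $\trop^*\eta$ on each orbit, and its support is compact because $\trop$ is proper. Fact (c) for $f=\chi^m$ and Lemma \ref{orbit} give
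\begin{equation}\label{PL}
\sum_{\tau\prec\sigma}\int_{C'(\tau)}\eta=-\sum_\Delta w_\Delta\int_\Delta m\,d'd''\eta .
\end{equation}
The form $\pi^*\alpha$ vanishes on every cell $P$ with $\dim\pi(P)<k-1$. By $(\dagger)$, the left side of \eqref{PL} is therefore $\int_{C'(\sigma)}\alpha$, and on the right only the cells $\Delta\in\mathscr F_\sigma$ contribute.

\emph{The contribution of a cell.} Let $\Delta\in\mathscr F_\sigma$. Complete $e_\Delta$ to a basis of $\Lambda_\Delta$, with coordinates $t,y_2,\dots,y_k$. On $\Delta$, the form $\pi^*\alpha$ is independent of $t$ and has top degree in the $y_j$. Hence
\[
d'd''\eta=(\partial_t^2\kappa)\,d't\wedge d''t\wedge\pi^*\alpha .
\]
A non-empty fibre of $\pi|_\Delta$ over a point of $Q$ is a line or a half-line $\{t\ge t_0\}$. Since $\ell_j(e_\Delta)>0$, we have $\kappa=1$ for $t\gg0$, and on a line we have $\kappa=0$ for $t\ll0$. The endpoint of a half-line lies in a face of $\Delta$ on which $\pi$ is injective. This face misses $Q_R$ by $(\dagger)$, so $\kappa=0$ near the endpoint. In both cases, integration by parts along the fibre gives
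\[
-\int m\,\partial_t^2\kappa\,dt=\langle m,e_\Delta\rangle\int\partial_t\kappa\,dt=\langle m,e_\Delta\rangle .
\]
The remaining integral of $\pi^*\alpha$ over the $y_j$ is $i_\Delta\int_{\pi(\Delta)}\alpha$. Indeed, the change from the $y_j$ to lattice coordinates on $\pi(\Delta)$ has determinant $\pm i_\Delta$. It contributes $i_\Delta^2$ to the coefficient of the form and $i_\Delta^{-1}$ to the Lebesgue integral. Thus \eqref{PL} is \eqref{goal}.
\end{proof}

\subsection{Global tropicalizations}
In this subsection, $X$ is a projective variety.

\begin{prop}\label{functions}
Every piecewise smooth function $\rho$ on $X^\an$ has the form $h\circ\psi_\trop$, where $\psi\colon X\to X_\Sigma$ is a morphism to a projective toric variety and $h$ is piecewise smooth on $N_\Sigma$.
\end{prop}

\begin{proof}
Let $\mathscr A$ be the set of functions of this form. Taking the product of two morphisms shows that $F(u_1,u_2)\in\mathscr A$ for all $u_1,u_2\in\mathscr A$ and $F\in C^\infty(\R^2)$. It is enough to find, for each $x\in X^\an$, a function $u\ge0$ with $u(x)>1$ and $u,u\rho\in\mathscr A$. Indeed, by compactness some finite sum $w$ of these functions is greater than $1$ everywhere. Then $\rho=F(w,w\rho)\in\mathscr A$, for any smooth $F$ with $F(a,b)=b/a$ when $a\ge1$.

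Embed $X$ into a projective space with coordinates $z_i$ such that $x\in U^\an$ for $U=X\cap\{z_0\ne0\}$. Let $f$ be an analytic unit near $x$. Quotients of elements of $\mathcal O(U)$ are dense in the completed residue field $\mathscr H(x)$. So there are $p,q\in\mathcal O(U)$, non-zero at $x$, with $|f-p/q|(x)<|f|(x)$, and then $v(f)=v(p)-v(q)$ near $x$. It follows that near $x$ we have
\begin{equation}\label{local}
\rho=\phi(v(f_1),\dots,v(f_r))
\end{equation}
with $\phi$ piecewise smooth on $\R^r$ and with $f_j\in\mathcal O(U)$ non-zero at $x$. By the definition of the topology of $U^\an$, we can extend this list to $f_1,\dots,f_n\in\mathcal O(U)$ so that \eqref{local} holds on $\{v(f_j)\in I_j\text{ for all }j\}$. Here $I_j$ is an open neighbourhood of $v(f_j(x))$ in $\R_\infty$, and $I_j\subset\R$ for $j\le r$.

Write the $f_j$ as polynomials of degree at most $e\ge1$ in the $z_i/z_0$. Add all monomials of degree at most $e$ to the list, with $I_j=\R_\infty$. Then
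\[
\psi=(z_0^e:z_0^ef_1:\dots:z_0^ef_n)\colon X\longrightarrow\PP^n
\]
is a morphism with $\psi^{-1}(\mathbb A^n)=U$. Choose smooth functions $\zeta_j\ge0$ on $\R_\infty$ which are constant near $\infty$, have compact support in $I_j$, and exceed $1$ at $v(f_j(x))$. Put $\zeta(y)=\prod_j\zeta_j(y_j)$. The functions $\zeta$ and $\zeta\cdot\phi(y_1,\dots,y_r)$ are piecewise smooth with compact support in $\R_\infty^n$, so they extend by zero to the tropical projective space. Their pull-backs are $u\coloneqq\zeta\circ\psi_\trop$ and $u\rho$.
\end{proof}

Products of projective spaces do not suffice for the next lemma, because their effective divisors are nef. We use a determinantal subvariety of such a product.

\begin{lem}\label{divisors}
For every Cartier divisor $D$ on $X$, there are a morphism $\psi\colon X\to Y$ to a projective toric variety and a toric Cartier divisor $E$ on $Y$ with $\psi^{-1}|E|=|D|$ and $\psi^*E=D$. If $D$ is effective, then $E$ can be chosen effective.
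\end{lem}

\begin{proof}
Let $s_D$ be the canonical rational section of $\mathcal O(D)$. Let $J=\mathcal O_X\cap\mathcal O(D)$ be the ideal of local functions $b$ for which $bs_D$ is regular. It is the unit ideal outside $|D|$. Choose a line bundle $L$ such that $L\otimes J$, $L$ and $L(D)$ are globally generated. Let $b_1,\dots,b_n$ be non-zero sections generating $L\otimes J\subset L$, and put $a_j=b_js_D$. Complete these by non-zero sections to generating tuples $(a,a')$ of $L(D)$ and $(b,b')$ of $L$. If $D$ is effective, then $J=\mathcal O_X$ and we take $b'$ empty. Using the same letters for homogeneous coordinates, we obtain a morphism
\[
\psi\colon X\longrightarrow Y\coloneqq\bigl\{\bigl((a:a'),(b:b')\bigr)\bigm| a_ib_j=a_jb_i\text{ for all }i,j\bigr\}.
\]
In affine space these equations define the product of an affine space with the cone over the Segre embedding of $\PP^1\times\PP^{n-1}$, which is a normal variety. An open subset of it is a $\mathbb G_{\rm m}^2$-bundle over $Y$, so $Y$ is integral and normal. The points of $Y$ with no zero coordinate form a split torus acting on $Y$. Hence $Y$ is a projective toric variety.

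The rational section $a_j/b_j$ of $\mathcal O_Y(1,-1)$ does not depend on $j$, and it pulls back to $s_D$. Its divisor $E$ is toric and satisfies $\psi^*E=D$, so $|D|\subset\psi^{-1}|E|$. If $x\notin|D|$, then $b_j(x)\ne0$ for some $j$. Then also $a_j(x)\ne0$, and so $\psi(x)\notin|E|$. Finally, if $b'$ is empty, the sets $\{b_j\ne0\}$ cover $Y$ and $E$ is effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $\psi_i\colon X\to Y_i$ and $E_i$ for $D_i$ by Lemma \ref{divisors}. By Lemma \ref{canonical}, $\gamma_{E_i}\circ\psi_{i,\trop}$ is a Green function for $D_i$. So it differs from $g_i$ by a piecewise smooth function on $X^\an$, and Proposition \ref{functions} gives
\[
g_i=\gamma_{E_i}\circ\psi_{i,\trop}+h_i\circ\psi'_{i,\trop}
\]
for suitable $\psi_i'$ and $h_i$. Let $\psi$ be the product of all $\psi_i$, all $\psi_i'$ and one projective embedding of $X$. It is a closed embedding into a projective toric variety. Pull back $E_i$, $\gamma_{E_i}$ and $h_i$ along the projections, and put $\gamma_i=\gamma_{E_i}+h_i$.
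\end{proof}

\section{Local heights}\label{sec:heights}

It remains to check that the sums \eqref{ansum} and \eqref{tropsum} agree term by term.

\begin{proof}[Proof of Theorem \ref{thmB}]
We identify $X$ with $\psi(X)$, so that $X\cap|E_i|=|D_i|$. The set $|C|\cap\bigcap_{i\in I}S(E_i)$ is contained in the tropicalization of $\bigcap_{i\in I}|D_i|$, which has dimension at most $d-\#I$. So the $E_i$ intersect $C$ properly. No component of $Z_k$ lies in $|E_k|$. By Proposition \ref{cycles} and descending induction, the cycles $C_k$ are therefore defined, and
\begin{equation}\label{Ck}
C_k=\Trop(Z_k)\qquad(0\le k\le d).
\end{equation}

Let $W$ be a component of $Z_k$, with generic point in $O(\sigma)$. Let $\chi^{m_{i,\sigma}}$ be the chosen equation of $E_i$ on $U_\sigma$. It restricts to an equation of $D_i$, and
\[
g_i-v(\chi^{m_{i,\sigma}})=(\gamma_i-m_{i,\sigma})\circ\trop\qquad\text{on }(X\cap U_\sigma)^\an,
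\]
since both sides are continuous and agree on the dense complement of $|D_i|^\an$. On $(W^\circ)^\an$, the right side is $\gamma_i^\sigma\circ\trop$. Moreover $m_{k,\sigma}=0$, because $W\not\subset|E_k|$. Hence on $(W^\circ)^\an$ we have
\[
c_1(D_i,g_i)=\trop^*(d'd''\gamma_i^\sigma),\qquad g_k=\gamma_k^\sigma\circ\trop .
\]
As $W^\an$ is compact, Lemma \ref{orbit} shows that the integral on the right below is defined and that
\[
\int_{W^\an}g_k\bigwedge_{i<k}c_1(D_i,g_i)=\int_{\Trop(W)}\gamma_k^\sigma\bigwedge_{i<k}d'd''\gamma_i^\sigma .
\]
Multiply by the multiplicity of $W$ in $Z_k$, and sum over $W$ and $k$. The left sides add up to \eqref{ansum}. By \eqref{Ck}, the right sides add up to \eqref{tropsum}.
\end{proof}

\end{document}
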